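# A short proof of Γ-convergence for thresholding energies on an inhomogeneous substrate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiesa and Švadlenka proved that the thresholding energies of an anisotropic particle on an inhomogeneous substrate Γ-converge to the sharp-interface energy. We give a short, self-contained proof. An algebraic identity writes the energy as a sum of three two-phase energies and a remainder. The remainder is controlled by the fixed substrate and vanishes uniformly. The two-phase energies are handled by one discrete integration by parts. No monotonicity formula, slicing, kernel truncation or compactness theorem is used. The proof needs only continuous positive weights, a finite first moment of the kernel, and one inequality on the boundary, which we show is also necessary.

## 1. The theorem

Let $\mathbb T=(\mathbb R/\mathbb Z)^d$ with $d\ge1$, and let $\Omega\subset\mathbb T$ be open with Lipschitz boundary. A *configuration* is a measurable function $u:\Omega\to[0,1]$, extended by zero to $\mathbb T$. The particle, the substrate and the vapor are described by
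$$
u,\qquad s=\mathbf 1_{\mathbb T\setminus\Omega},\qquad v=1-s-u .
$$
Let $K:\mathbb R^d\to[0,\infty)$ be even, with $\int K=1$ and $\int|z|K(z)\,dz<\infty$. Put $K_h(z)=h^{-d/2}K(z/\sqrt h)$ and
$$
\gamma(\nu)=\frac12\int_{\mathbb R^d}|z\cdot\nu|\,K(z)\,dz=\int_{\mathbb R^d}(z\cdot\nu)_+\,K(z)\,dz .
$$
Given continuous weights $a,b,c:\mathbb T\to(0,\infty)$, the thresholding energy is
$$
E_h(u)=\frac1{\sqrt h}\int_{\mathbb T}\big(a\,u\,K_h*v+b\,u\,K_h*s+c\,v\,K_h*s\big)\,dx. \tag{1}
$$

For $w\in BV(\mathbb T;\{0,1\})$ write $Dw=\nu_w|Dw|$ and $\mu_w=\gamma(\nu_w)|Dw|$. Since $\gamma$ is even, $\mu_{1-w}=\mu_w$. If $u\in BV(\Omega;\{0,1\})$, then $u,v,s\in BV(\mathbb T;\{0,1\})$ because $\Omega$ is Lipschitz, and we set
$$
E(u)=\frac12\int a\,d(\mu_u+\mu_v-\mu_s)+\frac12\int b\,d(\mu_u+\mu_s-\mu_v)+\frac12\int c\,d(\mu_v+\mu_s-\mu_u). \tag{2}
$$
Otherwise $E(u)=+\infty$. The three terms are the weighted anisotropic areas of the particle–vapor, particle–substrate and vapor–substrate interfaces. The last two measures vanish off $\partial\Omega$, so $E$ depends on $b$ and $c$ only through their values on $\partial\Omega$.

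Throughout, $h\to0$ along an arbitrary sequence.

**Theorem.** *Assume that*
$$
|b-c|\le a\quad\text{on }\partial\Omega. \tag{3}
$$
*Then $E_h$ Γ-converges to $E$ in $L^1(\Omega)$. More precisely:*

**(A)** *$E_h(u)\to E(u)$ for every $u\in BV(\Omega;\{0,1\})$.*

**(B)** *If configurations $u_h$ converge to $u$ in $L^1(\Omega)$, then $\liminf E_h(u_h)\ge E(u)$.*

### This contains the theorem of Chiesa and Švadlenka

In [CS, Theorem 4.1], $\Omega$ is of class $C^2$. Positive $C^1$ surface tensions are given: $\gamma_{PV}$ on $\overline\Omega$, and $\gamma_{SP},\gamma_{SV}$ on $\partial\Omega$. They satisfy
$$
|\gamma_{SP}-\gamma_{SV}|<c_\gamma\gamma_{PV},\qquad C_\gamma\gamma_{PV}<\gamma_{SP}+\gamma_{SV}\qquad\text{on }\partial\Omega, \tag{4}
$$
where $0<c_\gamma\le\gamma\le C_\gamma$ on the unit sphere. The kernel is even, nonnegative and of unit mass. It satisfies $|z|K(z)\le c_KK(z/2)$, so its first moment is finite. Their formula for $\gamma$ is ours in polar coordinates.

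Their approximate energy is (1), where $a,b,c$ are particular extensions to $\mathbb T$ of
$$
a=\gamma_{PV}\ \text{ on }\overline\Omega,\qquad b=\frac{\gamma_{SP}}{\gamma(\nu_s)},\quad c=\frac{\gamma_{SV}}{\gamma(\nu_s)}\ \text{ on }\partial\Omega .
$$
The extensions are glued, with matching values, from positive constants, harmonic functions with positive continuous boundary data, and quotients of such functions. They are therefore continuous and positive, which is all we use about them.

With these weights, (2) is their limit energy, and the first inequality in (4) gives (3). They define $E_h$ only on $BV(\Omega;[0,1])$. This restriction does not affect the conclusion, since the recovery sequence in (A) is constant.

## 2. Previous work and what is new

Esedoḡlu and Otto [EO] proved Γ-convergence of multiphase thresholding energies with constant surface tensions, using a monotonicity property in $h$. Esedoḡlu and Jacobs [EJ] treated wider classes of kernels. Laux and Otto [LO1] treated energies localized by a spatial weight.

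To my knowledge, [CS] contains the only previous proof of the theorem with a substrate and three space-dependent tensions. It follows the monotonicity method. The table compares it with the proof below.

| Task | In [CS] | Here |
|---|---|---|
| Weights | Lipschitz extensions satisfying three triangle inequalities on all of $\mathbb T$ (§3.2) | Any positive continuous extensions |
| Lower bound | The estimate $E_{N^2h}\le(1+CN\sqrt h)E_h$ (Lemma 4.3), truncation of $K$, and three successive limits | Identity (10), one integration by parts, and Fatou's lemma |
| Pointwise limit | Polar coordinates, slicing of $BV$ functions, and counting jumps on lines (Lemma 4.2) | The two-phase lower bound, applied with weights $M\pm\phi$ |
| The limit is in $BV$ | A compactness theorem, which uses monotonicity and four auxiliary inequalities (Lemmas 4.1 and 4.4) | The same integration by parts, with weight $1$ |

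Two ideas below are borrowed.

* Writing three tensions as pairwise sums is classical. For fractional perimeters with constant coefficients it is used by Dipierro, Valdinoci and Vaughan [DVV].
* Testing difference quotients against smooth functions is standard. Our lemma is a weighted, anisotropic form of arguments given by Laux and Otto [LO2] for two phases and the Gaussian kernel. See Ponce [Po] and Peng [Pe] for related scalar results.

For general nonlocal energies on partitions, Alicandro, Fusco and Leone [AFL] recently obtained subsequential Γ-limits by localization and integral representation. Their result concerns finitely-valued functions and does not identify the limit (2).

The new step is the splitting (10). With variable weights the interaction between two phases is not symmetric, so the classical splitting leaves an error. We orient the three two-phase energies so that the error contains only interactions with the *fixed* substrate. It then tends to zero uniformly over all configurations, without any energy bound.

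The resulting theorem is also more general than that of [CS]:

* The inequalities (4) are replaced by the sharp condition (3).
* The tensions need only be continuous, and $\Omega$ need only be Lipschitz.
* No pointwise decay of $K$, positivity of $K$ near the origin, or smoothness or strict convexity of the anisotropy is assumed.

## 3. The proof

Put $\varepsilon=\sqrt h$. For a function $f$ on $\mathbb T$ and $z\in\mathbb R^d$, write
$$
f'(x)=f(x-\varepsilon z),\qquad\text{so that}\qquad K_h*f=\int K(z)\,f'\,dz .
$$
Integrals in $x$ are over $\mathbb T$, and integrals in $z$ are over $\mathbb R^d$.

We use two textbook facts; see [AFP] for background. The first is the translation estimate for $w\in BV(\mathbb T)$:
$$
\|w-w'\|_{L^1}\le\varepsilon\int|z\cdot\nu_w|\,d|Dw|. \tag{5}
$$
It follows from the fundamental theorem of calculus and mollification. The second is the formula for the positive part of a finite signed measure $\lambda$: for continuous $\phi\ge0$,
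$$
\int\phi\,d\lambda_+=\sup\Big\{\int\zeta\,d\lambda:\ \zeta\in C^\infty(\mathbb T),\ 0\le\zeta\le\phi\Big\}. \tag{6}
$$

### 3.1. Two phases

For $\phi\in C(\mathbb T)$ and measurable $w:\mathbb T\to[0,1]$, define
$$
T_h(\phi,w)=\frac1\varepsilon\int K(z)\int\phi\,w\,(1-w')\,dx\,dz .
$$

**Lemma.** *Let $\phi\in C(\mathbb T)$, and let $w_h:\mathbb T\to[0,1]$ converge to $w$ in $L^1$.*

*(i) If $T_h(1,w_h)$ is bounded, then $w\in BV(\mathbb T;\{0,1\})$.*

*(ii) If $w\in BV(\mathbb T;\{0,1\})$ and $\phi\ge0$, then $\liminf T_h(\phi,w_h)\ge\int\phi\,d\mu_w$.*

*(iii) If $w\in BV(\mathbb T;\{0,1\})$, then $T_h(\phi,w)\to\int\phi\,d\mu_w$, whatever the sign of $\phi$.*

*Proof.* For $p,q\in[0,1]$,
$$
p(1-q)\ge(p-q)_+,\qquad\text{with equality if }p,q\in\{0,1\}. \tag{7}
$$
Suppose that $\phi\ge0$. Fix $z$ and a smooth $\zeta$ with $0\le\zeta\le\phi$. Then
$$
\frac1\varepsilon\int\phi\,w_h(1-w_h')\,dx\ \ge\ \int\zeta\,\frac{w_h-w_h'}{\varepsilon}\,dx
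=\int w_h(x)\,\frac{\zeta(x)-\zeta(x+\varepsilon z)}{\varepsilon}\,dx
\ \longrightarrow\ \langle z\cdot Dw,\zeta\rangle ,
$$
where $Dw$ is the distributional gradient. Take the supremum over $\zeta$ and apply Fatou's lemma in $z$:
$$
\liminf T_h(\phi,w_h)\ge\int K(z)\,m_\phi(z)\,dz,\qquad
m_\phi(z):=\sup_{0\le\zeta\le\phi}\langle z\cdot Dw,\zeta\rangle . \tag{8}
$$
Here $m_\phi$ is nonnegative and lower semicontinuous, hence measurable.

(i) By (8), $m_1$ is finite on a set of positive measure, and so on a basis of $\mathbb R^d$. If $|\zeta|\le1$, testing with $(1+\zeta)/2$ gives $\langle z\cdot Dw,\zeta\rangle\le2m_1(z)$. Thus $z\cdot Dw$ is a finite measure for each $z$ in the basis, and $w\in BV(\mathbb T)$. Since $K_h*w_h\to w$ in $L^1$, we also have
$$
\int w(1-w)\,dx=\lim\varepsilon\,T_h(1,w_h)=0 ,
$$
so $w\in\{0,1\}$ almost everywhere.

(ii) By (6), $m_\phi(z)=\int\phi\,(z\cdot\nu_w)_+\,d|Dw|$. By Tonelli's theorem and the definition of $\gamma$, the integral in (8) equals $\int\phi\,d\mu_w$.

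(iii) Using the equality case of (7), then $\int(w-w')\,dx=0$, and then (5), we get
$$
T_h(1,w)=\frac1{2\varepsilon}\int K(z)\,\|w-w'\|_{L^1}\,dz\le\mu_w(\mathbb T).
$$
Let $M=\max|\phi|$. Apply (ii) to the constant sequence $w$ and the nonnegative weights $M\pm\phi$. Since $T_h$ is linear in the weight,
$$
\liminf\big(\pm T_h(\phi,w)\big)\ \ge\ \liminf T_h(M\pm\phi,w)-M\mu_w(\mathbb T)\ \ge\ \pm\int\phi\,d\mu_w .
$$
The two signs together give (iii). ∎

### 3.2. Proof of the theorem

**The splitting.** Set
$$
\alpha=\tfrac12(a+b-c),\qquad\beta=\tfrac12(a+c-b),\qquad\kappa=\tfrac12(b+c-a),
$$
so that $a=\alpha+\beta$, $b=\alpha+\kappa$ and $c=\beta+\kappa$. For $u\in BV(\Omega;\{0,1\})$, regrouping (2) gives
$$
E(u)=\int\alpha\,d\mu_u+\int\beta\,d\mu_{1-v}+\int\kappa\,d\mu_{1-s}. \tag{9}
$$

For any configuration we have $1-u'=v'+s'$, $1-v=u+s$ and $1-s=u+v$. Hence
$$
a\,uv'+b\,us'+c\,vs'=\alpha\,u(1-u')+\beta\,(1-v)v'+\kappa\,(1-s)s'+\beta\,(vs'-sv').
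$$
Multiply by $K(z)/\varepsilon$ and integrate:
$$
\boxed{E_h(u)=T_h(\alpha,u)+T_h(\beta,1-v)+T_h(\kappa,1-s)+R_h(u).} \tag{10}
$$
The remainder is
$$
R_h(u)=\frac1\varepsilon\int K(z)\int\beta\,(vs'-sv')\,dx\,dz=\frac1\varepsilon\int K(z)\int(\beta-\beta')\,vs'\,dx\,dz .
$$
For the last equality, substitute $(x,z)\mapsto(x-\varepsilon z,-z)$ in the term $\beta sv'$ and use that $K$ is even.

Now $0\le vs'\le(1-s)s'\le|s-s'|$. Applying (5) to $s$ gives
$$
\sup_u|R_h(u)|\le|Ds|(\mathbb T)\int|z|\,K(z)\,\|\beta-\beta'\|_\infty\,dz\ \longrightarrow\ 0, \tag{11}
$$
by the uniform continuity of $\beta$ and dominated convergence.

**Proof of (A).** Apply Lemma (iii) to the three terms $T_h$ in (10), and use (11) and (9).

**Proof of (B).** Replace $b$ and $c$ simultaneously by $\min(b,a+c)$ and $\min(c,a+b)$. This does not increase $E_h$. By (3) it changes nothing on $\partial\Omega$, so it does not change $E$. The new weights are continuous and positive, and satisfy $|b-c|\le a$ everywhere. We may therefore assume that $\alpha,\beta\ge0$ on $\mathbb T$.

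We may also assume, after passing to a subsequence, that $E_h(u_h)$ converges to a finite limit. Since $1-u_h=v_h+s$, definition (1) gives
$$
T_h(1,u_h)\le\frac{E_h(u_h)}{\min_{\mathbb T}\min(a,b)} . \tag{12}
$$
Thus $u\in BV(\mathbb T;\{0,1\})$ by Lemma (i).

Now write (10) for $u_h$. Apply Lemma (ii) to the first two terms. Apply Lemma (iii) to the third, which does not depend on $u_h$. With (11) and (9), this yields
$$
\liminf E_h(u_h)\ge\int\alpha\,d\mu_u+\int\beta\,d\mu_{1-v}+\int\kappa\,d\mu_{1-s}=E(u).
$$

This is the Γ-liminf inequality. The Γ-limsup inequality follows from (A) when $E(u)<\infty$, and is trivial otherwise. ∎

## 4. Two complements

Neither result below is needed for the theorem. The first recovers the compactness statement [CS, Lemma 4.1] under our weaker assumptions.

**Proposition 1 (compactness).** *If $E_h(u_h)$ is bounded along a sequence $h\to0$, then a subsequence of $u_h$ converges in $L^1$ to some $u\in BV(\Omega;\{0,1\})$.*

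*Proof.* Let $g_h(z)=\|u_h-u_h'\|_{L^1}$. By (7) and (12),
$$
\int Kg_h\,dz\le2\varepsilon\,T_h(1,u_h)=O(\varepsilon).
$$
Since $g_h(y+z)\le g_h(y)+g_h(z)$, also $\int(K*K)\,g_h\,dz=O(\varepsilon)$.

Put $k=\min(K,1)\in L^2$. The function $k*k$ is continuous, is at most $K*K$, and equals $\int k^2>0$ at the origin. Hence $\int_Bg_h\,dz=O(\varepsilon)$ for some fixed ball $B$.

Choose $\rho\in C_c^\infty(B)$ with $\int\rho=1$, and scale it in the same way as $K$. Then
$$
\rho_h*u_h-u_h=\int\rho(z)\,(u_h'-u_h)\,dz,\qquad
\varepsilon\,\nabla(\rho_h*u_h)=\int\nabla\rho(z)\,(u_h'-u_h)\,dz .
$$
Both expressions are $O(\varepsilon)$ in $L^1$. So $u_h$ is within $O(\varepsilon)$ in $L^1$ of a bounded sequence in $W^{1,1}(\mathbb T)$. Rellich's theorem gives a convergent subsequence, and Lemma (i) applies to its limit. ∎

The second result is the usual wetting-layer argument.

**Proposition 2 (sharpness).** *If (3) fails, then $E_h$ does not Γ-converge to $E$.*

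*Proof.* A Γ-limit is lower semicontinuous, so it suffices to show that $E$ is not. The energy $E$ is symmetric under exchanging $(u,b)$ with $(v,c)$. We may thus assume that $c>a+b$ near some point of $\partial\Omega$.

In suitable coordinates near that point, $\Omega$ is the region above a Lipschitz graph. Let $\Sigma$ be the part of the graph over a small ball, and let $u_t$ be the indicator function of $\{x+re_d:x\in\Sigma,\ 0<r<t\}$. The top of this layer is a translate of $\Sigma$, and its side has area $O(t)$. As $t\to0$, we therefore have $u_t\to0$ in $L^1$ and
$$
E(u_t)\to E(0)+\int_\Sigma(a+b-c)\,\gamma(\nu_s)\,d\mathcal H^{d-1}<E(0).
$$
The inequality is strict because $\gamma>0$ on the unit sphere, since $K\,dz$ gives no mass to hyperplanes. ∎

## References

[AFL] R. Alicandro, G. Fusco, C. Leone, *Nonlocal-to-local variational limits of energies on partitions*, arXiv:2610.23389 (2026).

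[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[CS] A. Chiesa, K. Švadlenka, *Convergence of thresholding energies for anisotropic mean curvature flow on inhomogeneous obstacle*, arXiv:2503.20524 (2025).

[DVV] S. Dipierro, E. Valdinoci, M. Vaughan, *Weighted nonlocal area functionals without the triangle inequality*, arXiv:2506.19048 (2025).

[EJ] S. Esedoḡlu, M. Jacobs, *Convolution kernels and stability of threshold dynamics methods*, SIAM J. Numer. Anal. 55 (2017).

[EO] S. Esedoḡlu, F. Otto, *Threshold dynamics for networks with arbitrary surface tensions*, Comm. Pure Appl. Math. 68 (2015), 808–864.

[LO1] T. Laux, F. Otto, *Convergence of the thresholding scheme for multi-phase mean-curvature flow*, Calc. Var. Partial Differential Equations 55 (2016); arXiv:1602.05857.

[LO2] T. Laux, F. Otto, *The thresholding scheme for mean curvature flow and De Giorgi's ideas for minimizing movements*, Adv. Stud. Pure Math. 85 (2020); arXiv:1910.11442.

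[Pe] S. Peng, *Heterogeneous anisotropic Kac limits on rectifiable resolved cut spaces*, arXiv:2609.20215 (2026).

[Po] A. C. Ponce, *A new approach to Sobolev spaces and connections to Γ-convergence*, Calc. Var. Partial Differential Equations 19 (2004), 229–255.
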